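\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand\F{{\mathbb F}}
\newcommand\HH{{\mathbb H}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\setminus}{\backslash}

\title[Quaternionic unimodular matroids]{Quaternionic unimodular matroids\\ and the binary icosahedral group}
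\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture of Pendavingh and van Zwam: every quaternionic unimodular matroid is representable over the binary icosahedral group. In particular, twenty cross ratios suffice for the whole class. More precisely, the smallest group of unit quaternions over which such a matroid is representable has order $2$, $6$, $24$ or $120$, and it is determined by the minors on at most six elements. We show that a $3$-connected matroid has at most six inequivalent quaternionic unimodular representations, and we characterize the class in terms of matrices over the field with five elements. Finally, we construct a $3$-connected quaternionic unimodular matroid that is not representable over any field.
\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section*{Introduction}

We take for granted the basic language of matroid theory, as found in \cite{Oxley}. The notions that are specific to the quaternions are recalled in Section~\ref{sec:background}. We write $U^r_n$ for the uniform matroid of rank $r$ on $n$ elements, and all fields are commutative.

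\medskip

Call a configuration of vectors \emph{unimodular} if every circuit has a linear dependence whose coefficients all have absolute value $1$. Over the real numbers, the matroids of such configurations are the regular matroids. Over the complex numbers, the coefficients may lie anywhere on the unit circle. Nevertheless, Choe, Oxley, Sokal and Wagner \cite{COSW} showed that sixth roots of unity always suffice. By a theorem of Whittle \cite{Whittle97}, the resulting matroids are those representable over both $\F_3$ and $\F_4$.

In \cite{PvZ13}, Pendavingh and van Zwam introduced the corresponding class over Hamilton's quaternions $\HH$, the \emph{quaternionic unimodular matroids}, and extended the matrix-tree theorem to it. This class is strictly larger than the complex one: it contains $U^2_6$ and $U^3_6$, though not $U^2_7$. The open problems at the end of \cite{PvZ13} include the following, which we restate in our notation.
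\begin{itemize}
 \item Is there a finite set $F\subset\HH$ such that every quaternionic unimodular matroid has a unimodular representation with all cross ratios in $F$?
 \item Let $0,1,p,q,r\in\HH$ have pairwise distance $1$. It is conjectured that the coefficients can always be chosen in the group generated by $-1$, $p$, $q$ and $r$.
 \item Is there a quaternionic unimodular matroid that is not representable over any field?
\end{itemize}
Another conjecture from the same list, that these matroids have the half-plane property, was proved by Kummer and Sawall \cite{KS}. We know of no earlier progress on the three problems above, and we solve them in this paper.

The complex case is simple because only two complex numbers $z$ satisfy $|z|=|1-z|=1$. The quaternions with this property form a $2$-sphere, and two of them generate in general an infinite group. So we have to control the relative position of cross ratios that come from different minors.

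\subsection*{The binary icosahedral group}
Let $S^3$ be the group of unit quaternions, and let $\Gamma\subset S^3$ be a subgroup containing $-1$. A matroid is \emph{$\Gamma$-representable} if it has a unimodular representation whose coefficients can be chosen in $\Gamma$. We consider the chain
\[
 C_2 \ \subset \ C_6 \ \subset \ 2T \ \subset \ 2I
\]
formed by cyclic groups of orders $2$ and $6$, the binary tetrahedral group of order $24$ and the binary icosahedral group of order $120$. The group in the conjecture is conjugate to $2I$ (Lemma~\ref{lem:simplex}). Thus the following result settles the first two problems.

\begin{thmA}\label{thmA}
Every quaternionic unimodular matroid is $2I$-representable. In particular, it has a unimodular representation whose cross ratios are among the twenty elements of order $6$ in $2I$.
\end{thmA}

In fact, we determine the optimal group for each matroid. Let $P_6$ be the simple rank $3$ matroid on six elements with exactly one triangle. We define
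\[
 \Gamma_M \ = \ \begin{cases}
 2I & \text{if $M$ has a minor $U^2_6$, $U^4_6$ or $P_6$,}\\
 2T & \text{otherwise, if $M$ has a minor $U^2_5$ or $U^3_5$,}\\
 C_6 & \text{otherwise, if $M$ has a minor $U^2_4$,}\\
 C_2 & \text{otherwise.}
 \end{cases}
\]

\begin{thmA}\label{thmB}
A quaternionic unimodular matroid $M$ is $\Gamma$-representable if and only if $\Gamma$ contains a conjugate of $\Gamma_M$.
\end{thmA}

Hence the subgroups $\Gamma$ give rise to exactly four classes of matroids.

\subsection*{Representations of $3$-connected matroids}
For $3$-connected matroids, the conclusion holds for all representations.

\begin{thmA}\label{thmC}
Every unimodular representation of a $3$-connected matroid $M$ is equivalent to a $\Gamma_M$-representation. There are at most six equivalence classes of such representations.
\end{thmA}

The proof has two parts. We first show that adding a fixed element never enlarges the ring of coefficients (Proposition~\ref{prop:fixed}). This reduces the theorem to the totally free matroids of Geelen, Oxley, Vertigan and Whittle \cite{GOVW}. We then show that a totally free quaternionic unimodular matroid is one of
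\[
 U^2_4,\quad U^2_5,\quad U^3_5,\quad U^2_6,\quad U^3_6,\quad U^4_6,\quad P_6,\quad \Phi_4,
\]
where $\Phi_4$ is the tipless free spike of rank $4$ (Theorem~\ref{thm:totallyfree}). The representations of these matroids are governed by the geometry of the cube and the dodecahedron.

The reduction to totally free matroids is the method that \cite{GOVW} uses to bound the number of representations over $\F_4$ and $\F_5$. Over commutative partial fields, the principle that a small minor controls the coefficients is expressed by Whittle's stabilizer theorem \cite{Whittle99} and by the confinement theorem of \cite{PvZ10}. The only structural result that we import is Theorem~\ref{thm:GOVW}, and no computer calculations are needed.

\subsection*{A characterization over $\F_5$}
Like its real and complex counterparts, the class has a description over a finite field.

\begin{thmA}\label{thmD}
A matroid $M$ of rank $r$ on $E$ is quaternionic unimodular if and only if there are $2r\times2$-matrices $V_e$ over $\F_5$, for $e\in E$, such that the block matrix $(V_e)_{e\in X}$ has rank $2\rk(X)$ for every $X\subset E$ and has determinant $1$ whenever $X$ is a basis.
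\end{thmA}

\subsection*{A non-representable example}
The third problem has an affirmative answer.

\begin{thmA}\label{thmE}
There is a $3$-connected quaternionic unimodular matroid of rank $8$ on $24$ elements that is not representable over any field.
\end{thmA}

Pendavingh and van Zwam also ask for the excluded minors of the class. We do not determine them; see Section~\ref{sec:problems}.

\section{Background}\label{sec:background}

\subsection{Four groups of unit quaternions}
We identify the pure quaternions with $\R^3$. Conjugation by $S^3$ induces all rotations of $\R^3$. Let $\varphi=(1+\sqrt5)/2$. By \emph{the cube} we mean the cube with vertices $(\pm1,\pm1,\pm1)$. These points, together with the cyclic permutations of $(0,\pm\varphi^{-1},\pm\varphi)$, are the vertices of a regular dodecahedron.

Let $2I\subset S^3$ be the preimage of the rotation group of this dodecahedron. It contains
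\[
 2T=\big\{\pm1,\ \pm i,\ \pm j,\ \pm k,\ \tfrac12(\pm1\pm i\pm j\pm k)\big\},
\]
the group $C_6$ generated by $\frac12(1+i+j+k)$, and $C_2=\{\pm1\}$. We call $C_2$, $C_6$, $2T$ and $2I$ the \emph{standard groups}. The $\Z$-span $\Lambda_\Gamma$ of a standard group $\Gamma$ is, respectively, $\Z$, the ring of Eisenstein integers, the Hurwitz order and the icosian ring. We use the following classical facts; cf.\ \cite{CS} and \cite{Voight}.
\begin{enumerate}[label=(Q\arabic*)]
 \item\label{Q1} $\Lambda_\Gamma\cap S^3=\Gamma$ for every standard group $\Gamma$.
 \item\label{Q2} Reduction modulo $1+i$ is a ring homomorphism $\Lambda_{2T}\to\F_4$.
 \item\label{Q3} Reduction modulo $\sqrt5$ is a ring homomorphism $\pi:\Lambda_{2I}\to\mathrm{M}_2(\F_5)$ that restricts to an isomorphism $2I\to\SL_2(\F_5)$.
 \item\label{Q4} $2T/C_2\simeq A_4$ and $2I/C_2\simeq A_5$. In particular, $2T$ is a maximal subgroup of $2I$.
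\end{enumerate}

\subsection{Unimodular representations}
Let $M$ be a matroid with ground set $E$. A \emph{representation} of $M$ is a family $v=(v_e)_{e\in E}$ that spans a right $\HH$-vector space $V$ and whose linearly independent subfamilies correspond to the independent sets of $M$. We write $\gen X$ for the span of $\{v_e\mid e\in X\}$.

For a basis $B$ of $M$, the \emph{standard matrix} $A=A^B$ is defined by $v_e=\sum_{b\in B}v_bA_{be}$ for $e\in E-B$. We have $A_{bf}\neq0$ if and only if $B-b+f$ is a basis. In this case, the standard matrix for $B-b+f$ results from \emph{pivoting on $A_{bf}$}, and its entries are
\begin{equation}\label{eq:pivot}
 A_{bf}^{-1},\qquad A_{bf}^{-1}A_{be},\qquad -A_{cf}A_{bf}^{-1},\qquad A_{ce}-A_{cf}A_{bf}^{-1}A_{be}
\end{equation}
for $c\neq b$ and $e\neq f$. Any two standard matrices are related by a sequence of pivots.

\begin{df}
Let $\Gamma\subset S^3$ be a subgroup containing $-1$. A \emph{$\Gamma$-representation} is a representation for which all entries of all standard matrices lie in $\Gamma\cup\{0\}$. A \emph{unimodular representation} is an $S^3$-representation, and $M$ is \emph{quaternionic unimodular} if it has one.
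\end{df}

Since every circuit is a fundamental circuit for some basis, this agrees with the description in the introduction. In the terminology of \cite{PvZ13}, a $\Gamma$-representation is a representation over the skew partial field $(\HH,\Gamma)$.

To \emph{rescale} $v_e$ is to replace it by $v_eu$ with $u\in S^3$. Two unimodular representations are \emph{equivalent} if they differ by rescalings and a linear isomorphism. Rescaling multiplies a row of a standard matrix from the left or a column from the right. In particular, we can conjugate all entries by the same unit quaternion.

A $\Gamma$-representation of $M$ induces $\Gamma$-representations of all minors of $M$. It also induces a $\Gamma$-representation of $M^\ast$, whose standard matrices are the negated conjugate transposes of those of $M$; cf.\ \cite{PvZ13}. These constructions respect equivalence, and duality exchanges deletion and contraction.

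Fix a Lebesgue measure on $V$. The \emph{volume} of a basis $B$ is the factor by which the $\R$-linear map $\HH^B\to V$, $(c_b)\mapsto\sum v_bc_b$, multiplies measures.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
 \item Let $\Gamma$ be a standard group. A unimodular representation is a $\Gamma$-representation if one of its standard matrices has all entries in $\Lambda_\Gamma$.
 \item Every $2T$-representable matroid is representable over $\F_4$.
 \item A representation is unimodular if all bases have the same volume.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \ref{Q1}, the nonzero entries of such a matrix lie in $\Gamma$. By \eqref{eq:pivot}, the entries remain in $\Lambda_\Gamma$ after a pivot, and the claim follows by induction.

(2) The homomorphism \ref{Q2} commutes with pivots and sends no element of $2T$ to $0$. So a standard matrix and its reduction have the same zero pattern after every sequence of pivots, and they define the same matroid.

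(3) Passing from $B$ to $B-b+f$ multiplies the volume by $|A_{bf}|^4$.
\end{proof}

\subsection{Fundamental elements and cross ratios}
A quaternion $z$ is \emph{fundamental} if $|z|=|1-z|=1$. This holds if and only if $z$ is an element of order $6$ in $S^3$, and if and only if $\vec z=2z-1$ is a pure quaternion with $|\vec z\,|^2=3$. Fundamental elements $y$ and $z$ satisfy
\begin{equation}\label{eq:fund}
 z^2=z-1=-\bar z \qquad\text{and}\qquad |y-z|=1\iff \vec y\cdot\vec z=1.
\end{equation}

A \emph{cross ratio} of a unimodular representation is an element $ac^{-1}db^{-1}$, where $\big(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\big)$ is a standard matrix of a $U^2_4$-minor. Cross ratios are fundamental, since $|d-ca^{-1}b|=1$ by \eqref{eq:pivot}.

Conjugation by a fundamental element $z$ is a rotation of order $3$ about $\vec z$. Thus $z\in2I$ if and only if $\vec z$ is one of the twenty vertices of the dodecahedron. Moreover, $z\in2T$ if and only if $\vec z$ is a vertex of the cube. Two vertices of the cube have inner product $1$ if and only if they are adjacent. We define $\zeta_1,\zeta_2,\zeta_3\in2I$ by
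\[
 \vec\zeta_1=(1,1,1),\qquad \vec\zeta_2=(1,1,-1),\qquad \vec\zeta_3=(-\varphi^{-1},\varphi,0).
\]
These vectors have pairwise inner product $1$. Hence $0,1,\zeta_1,\zeta_2,\zeta_3$ have pairwise distance $1$.

\begin{lemma}\label{lem:simplex}
Suppose that $0,1,z_1,\dotsc,z_m\in\HH$ have pairwise distance $1$. Then $m\leq3$. The tuple $(z_1,\dotsc,z_m)$ is conjugate to $(\zeta_1,\dotsc,\zeta_m)$, or else $m=3$ and it is conjugate to $(\bar\zeta_1,\bar\zeta_2,\bar\zeta_3)$. For $m=1,2,3$, it generates a conjugate of $C_6$, $2T$, $2I$, respectively.
\end{lemma}

\begin{proof}
There are at most five equidistant points in $\R^4$, so $m\leq3$. By \eqref{eq:fund}, the vectors $\vec z_s$ and the vectors $\vec\zeta_s$ have the same Gram matrix, so they differ by an orthogonal map. This map is a rotation or the negative of a rotation, and for $m\leq2$ it can be chosen to be a rotation.

The images of $\zeta_1$ and $\zeta_2$ in $A_4$ generate different subgroups of order $3$, and $\zeta_1^3=-1$. So $\zeta_1$ and $\zeta_2$ generate $2T$. Since $\zeta_3\notin2T$, the three elements generate $2I$ by \ref{Q4}, and so do their inverses.
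\end{proof}

\subsection{Fixed elements and totally free matroids}
We recall some notions from \cite{GOVW}. Two elements of a matroid are \emph{clones} if their transposition is an automorphism. Clones remain clones in the dual and in every minor that contains both. An element $x$ is \emph{fixed} in $M$ if $M$ has no single-element extension by an element $x'$ in which $x$ and $x'$ are clones and $\{x,x'\}$ is independent. It is \emph{cofixed} if it is fixed in $M^\ast$.

A \emph{long line} of a simple matroid is a rank $2$ flat with at least three elements. An element is fixed if it is parallel to another element or if it lies on two long lines, since a clone has to lie in the same parallel class or on the same two lines.

A matroid $M$ is \emph{totally free} if it is $3$-connected, has at least four elements, and satisfies the following for every element $x$: if the cosimplification $\co(M\setminus x)$ is $3$-connected, then $x$ is not fixed, and if the simplification $\si(M/x)$ is $3$-connected, then $x$ is not cofixed. This notion is invariant under duality.

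\begin{thm}[{\cite[Section 8]{GOVW}}]\label{thm:GOVW}
Let $M$ be a totally free matroid with at least five elements. Suppose that there is no element $e$ for which $M\setminus e$ or $M/e$ is totally free. Then the ground set is partitioned into pairs of clones, and $M\setminus e/e'$ is totally free for each of these pairs $\{e,e'\}$.
\end{thm}

We also need the following description of fixed elements by modular cuts, which goes back to Duke \cite{Duke}. We include the short proof.

\begin{lemma}\label{lem:cut}
Let $x$ be fixed in $M$. Let $\cF$ be a modular cut of $M$ whose members all contain $x$, and which contains every flat $F$ with $x\in\cl(F-x)$. Then $\cl(x)\in\cF$.
\end{lemma}

\begin{proof}
This is clear if $x$ is a loop. Otherwise, extend $M$ by an element $x'$ according to $\cF$. A set $X\subset E-x$ spans $x'$ if and only if $\cl_M(X)\in\cF$, which holds if and only if $X$ spans $x$. Thus $x$ and $x'$ are clones. Since $x$ is fixed, $x$ spans $x'$, which means that $\cl_M(x)\in\cF$.
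\end{proof}

\section{First examples}\label{sec:examples}

In this section, we study the unimodular representations of the matroids that will serve as building blocks.

\subsection{The representations of $U^2_n$}

\begin{prop}\label{prop:U2n}
Let $v$ be a unimodular representation of $U^2_n$ or $U^{n-2}_n$, where $n\geq4$. Then $n\leq6$. Put $G=C_6,\ 2T,\ 2I$ for $n=4,5,6$, respectively. Then $v$ is equivalent to a $G$-representation, and there are at most two possibilities for its equivalence class. If $v$ is a $\Gamma$-representation, then $\Gamma$ contains a conjugate of $G$.
\end{prop}

\begin{proof}
By duality, it suffices to treat $U^2_n$. Let $v$ be a $\Gamma$-representation, where $\Gamma=S^3$ is allowed. After rescaling by elements of $\Gamma$, a standard matrix has the form
\[
 \begin{pmatrix}1&1&\dotsb&1\\1&z_1&\dotsb&z_{n-3}\end{pmatrix}.
\]
Pivoting on the entries of the first row shows that $0,1,z_1,\dotsc,z_{n-3}$ have pairwise distance $1$. All claims now follow from Lemmas~\ref{lem:simplex} and~\ref{lem:basic}(1).
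\end{proof}

\subsection{The representations of $U^3_6$}

\begin{prop}\label{prop:U36}
Let $v$ be a unimodular representation of $U^3_6$. If its restriction to five of the elements is a $2T$-representation, then $v$ becomes a $2T$-representation after rescaling the sixth vector. In any case, $v$ is equivalent to a $2T$-representation, and there are at most six possibilities for its equivalence class.
\end{prop}

\begin{proof}
We begin with the first claim. Choose a basis among the five elements. Rescaling these five vectors by elements of $2T$, and the sixth by an element of $S^3$, we bring the standard matrix into the form
\[
 \begin{pmatrix}1&1&1\\1&a&b\\1&c&d\end{pmatrix}\qquad\text{with } a,c\in2T.
\]
It suffices to show that $b,d\in2T$.

Since the matroid is uniform, all entries of all standard matrices have absolute value $1$. Pivoting on the positions $(1,1)$, $(1,2)$ and $(2,1)$, one at a time, shows that $a,b,c,d$ are fundamental and that
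\[
 \vec a\cdot\vec b \ = \ \vec a\cdot\vec c \ = \ \vec b\cdot\vec d \ = \ \vec c\cdot\vec d \ = \ 1.
\]
Pivoting on $(2,2)$ produces the entry $d-c\bar ab$. Pivoting on $(1,1)$ and then on $(2,2)$ produces
\[
 (d-1)-(c-1)(a-1)^{-1}(b-1) \ = \ -\bar d+\bar ca\bar b.
\]
Both have absolute value $1$, so $\re(\bar dc\bar ab)=\re(d\bar ca\bar b)=\frac12$. In other words,
\[
 \re\Big((1-\epsilon\vec d\,)(1+\epsilon\vec c\,)(1-\epsilon\vec a)(1+\epsilon\vec b\,)\Big) \ = \ 8\qquad\text{for }\epsilon=\pm1.
\]
We average these two equations, which removes the terms of odd degree. Pure quaternions satisfy $\re(XY)=-X\cdot Y$ and
\[
 \re(WXYZ)=(W\cdot X)(Y\cdot Z)-(W\cdot Y)(X\cdot Z)+(W\cdot Z)(X\cdot Y).
\]
With $s=\vec a\cdot\vec d$ and $t=\vec b\cdot\vec c$, we obtain $1+(4-s-t)+(2-st)=8$, that is,
\[
 (1+s)(1+t)=0.
\]

The vectors $\vec a$ and $\vec c$ are adjacent vertices of the cube. At most two vectors in $\R^3$ have a given length and given inner products with two given independent vectors. If $t=-1$, then $\vec b$ is therefore one of the two neighbours of $\vec a$ other than $\vec c$. For the same reason, $\vec d$ is then one of the two common neighbours of $\vec b$ and $\vec c$. Symmetrically, if $s=-1$, then $\vec d$ is a neighbour of $\vec c$ other than $\vec a$, and $\vec b$ is a common neighbour of $\vec a$ and $\vec d$. In both cases $b,d\in2T$.

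For an arbitrary unimodular representation, we can reach the same form of the matrix with $(a,c)=(\zeta_1,\zeta_2)$, by Lemma~\ref{lem:simplex}. Each of the two cases above allows four pairs $(b,d)$. The two pairs for which $\vec a,\vec b,\vec d,\vec c$ form a face of the cube occur in both cases. This leaves six possibilities.
\end{proof}

\subsection{The representations of $P_6$}
Let $v$ be a unimodular representation of a simple rank $3$ matroid $M$. Let $L$ be a long line and $l_1,l_2\in L$ distinct. Every one-dimensional subspace of $\gen L$ other than $\gen{l_2}$ has a unique generator $v_{l_1}+v_{l_2}c$, and we call $c$ its \emph{slope}. This assigns a slope to every element of $L-l_2$. If $K$ is a rank $2$ flat disjoint from $L$, then we define its slope as that of $\gen K\cap\gen L$.

\begin{lemma}\label{lem:slopes}
Let $K_1,\dotsc,K_m$ be distinct rank $2$ flats that are disjoint from $L$ and meet pairwise. Then the slopes of $K_1,\dotsc,K_m$ and of the elements of $L-l_2$ have pairwise distance $1$. If $v$ is a $\Gamma$-representation, then these slopes lie in $\Gamma\cup\{0\}$.
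\end{lemma}

\begin{proof}
The slopes are distinct, since no $K_s$ contains an element of $L$ and any two of the $K_s$ meet outside $L$. For $u\notin L$, the induced representation of $M/u$ is the projection onto $\gen L$ along $v_u$. Given two of the slopes, say $c$ and $c'$, choose $u\notin L$ on each flat $K_s$ involved. Then $c$ and $c'$ are slopes of elements of $M/u$. With respect to the basis $\{l_1,l_2\}$, these elements have coordinates $(1,c)$ and $(1,c')$ after rescaling by elements of $\Gamma$. Thus $c,c'\in\Gamma\cup\{0\}$. If one of them is $0$, then we are done. Otherwise, $c'-c$ is an entry after one pivot, so $|c'-c|=1$.
\end{proof}

\begin{prop}\label{prop:P6}
Every unimodular representation of $P_6$ is equivalent to a $2I$-representation, and there are at most two equivalence classes. If $P_6$ is $\Gamma$-representable, then $\Gamma$ contains a conjugate of $2I$.
\end{prop}

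\begin{proof}
Let $L=\{l_1,l_2,l_3\}$ be the triangle and $w_1,w_2,w_3$ the other elements. Consider a $\Gamma$-representation. After rescaling by elements of $\Gamma$, the standard matrix with rows $l_1,l_2,w_1$ and columns $l_3,w_2,w_3$ is
\[
 \begin{pmatrix}1&1&1\\1&c_{12}&c_{13}\\0&1&d\end{pmatrix},
\]
where $c_{st}$ denotes the slope of $\{w_s,w_t\}$. By Lemma~\ref{lem:slopes}, the elements $0,1,c_{12},c_{13},c_{23}$ of $\Gamma\cup\{0\}$ have pairwise distance $1$. The vector $v_{w_3}-v_{w_2}d$ lies in $\gen L$ and has slope $c_{23}$. Thus $c_{13}-c_{12}d=c_{23}(1-d)$, and so
\[
 d=(c_{12}-c_{23})^{-1}(c_{13}-c_{23}).
\]
All claims now follow from Lemmas~\ref{lem:simplex} and~\ref{lem:basic}(1), together with \ref{Q1}.
\end{proof}

\begin{cor}\label{cor:seven}
Let $M$ be a simple rank $3$ matroid on seven elements whose long lines are either a single $4$-point line or two disjoint $3$-point lines. Then $M$ is not quaternionic unimodular.
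\end{cor}

\begin{proof}
Let $L$ be a long line. The pairs of elements outside $L$ span three rank $2$ flats in the first case and four in the second. These flats are disjoint from $L$ and meet pairwise. In both cases, Lemma~\ref{lem:slopes} would give six equidistant points in $\R^4$.
\end{proof}

\subsection{The representations of free spikes}
The matroid $\Phi_4$ has rank $4$, and its ground set is partitioned into four pairs, called \emph{legs}. Its dependent $4$-sets are precisely the unions of two legs. It is $3$-connected and self-dual, its only pairs of clones are the legs, and $\Phi_4/a\setminus a'\simeq U^3_6$ for every leg $\{a,a'\}$.

\begin{prop}\label{prop:spike}
Let $M$ be a $3$-connected quaternionic unimodular matroid of rank $r\geq4$ whose ground set is partitioned into $r$ pairs $\{a_s,b_s\}$. Suppose that every transversal of the pairs is a basis and that every union of two pairs is a circuit. Then $r=4$, every unimodular representation of $M$ is equivalent to a $2T$-representation, and there are at most two equivalence classes. In particular, these conclusions apply to the unimodular representations of $\Phi_4$.
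\end{prop}

\begin{proof}
Let $v$ be a unimodular representation. The projective lines $\gen{a_s,b_s}$ meet pairwise and do not lie in a common plane. Hence they contain a common nonzero vector $\tau=\sum v_{a_t}\tau_t$. As the union of two pairs is a circuit, $\tau$ is proportional to no $v_e$. So $v_{b_s}=\tau\lambda_s+v_{a_s}\mu_s$ with $\lambda_s,\mu_s\neq0$. If $\tau_t=0$, then $\{a_t,b_t\}$ contains a cocircuit, contrary to $3$-connectivity. Thus all $\tau_t$ are nonzero.

The off-diagonal entries of the standard matrix for $\{a_1,\dotsc,a_r\}$ are the products $\tau_t\lambda_s$ with $s\neq t$. They have absolute value $1$, so all $|\tau_t|$ are equal. After multiplying $\tau$ by a real number and rescaling, we can assume that all $\tau_t$ and $\lambda_s$ equal $1$. The matrix then has off-diagonal entries $1$ and diagonal entries $x_s=1+\mu_s$. The latter are nonzero, since transversals are bases.

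Pivoting on an off-diagonal entry outside row $s$ and column $s$ produces the entry $x_s-1\neq0$, so $x_s$ is fundamental. For $t\neq s$, pivoting on $x_t$ produces $x_s-\bar x_t$, which is nonzero since transversals are bases. By \eqref{eq:fund}, we get $\vec x_s\cdot\vec x_t=-1$. Therefore
\[
 0\ \leq\ |\vec x_1+\dotsb+\vec x_r|^2 \ = \ 3r-r(r-1),
\]
and $r=4$. The vectors $\vec x_s$ have the same Gram matrix as four pairwise non-adjacent vertices of the cube with the same product of coordinates. So a rotation takes them to these vertices or to their negatives, and the claims follow from Lemma~\ref{lem:basic}(1).
\end{proof}

\section{Extensions by fixed elements}\label{sec:fixed}

The following result allows us to pass from a minor to the whole matroid.

\begin{prop}\label{prop:fixed}
Let $x$ be a fixed element of $M$ that is neither a loop nor a coloop, and let $v$ be a unimodular representation of $M$.
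\begin{enumerate}
 \item Let $\Gamma$ be a standard group. If the restriction of $v$ to $M\setminus x$ is a $\Gamma$-representation, then $v$ becomes a $\Gamma$-representation after rescaling $v_x$.
 \item The equivalence class of $v$ is determined by that of its restriction to $M\setminus x$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\Lambda=\Lambda_\Gamma$ and $\cL=\sum_{e\neq x}v_e\Lambda$. Every basis of $M\setminus x$ is a $\Lambda$-basis of $\cL$. By Lemma~\ref{lem:basic}(1), it suffices to find $u\in S^3$ with $v_xu\in\cL$. This is immediate if $x$ is parallel to another element, so we assume that it is not.

Let $\cF$ be the set of flats $F$ containing $x$ for which there is $u\in S^3$ with
\begin{equation}\label{eq:good}
 v_xu \ \in \ \cL+\gen{F-x}.
\end{equation}
Clearly $\cF$ is closed upwards and contains every flat $F$ with $x\in\cl(F-x)$. We show that it is a modular cut. Lemma~\ref{lem:cut} then gives $\cl(x)\in\cF$, which is our claim.

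Let $F_1,F_2\in\cF$ be a modular pair and $F=F_1\cap F_2$. We can assume that $x\notin\cl(F-x)$. Choose a basis $I$ of $F-x$ and extend it to bases $I\cup B_s$ of $F_s-x$ for $s=1,2$. The sets $I$, $B_1$ and $B_2$ are disjoint, and we denote their union by $J$. Put $\epsilon_s=0$ if $x\in\cl(F_s-x)$ and $\epsilon_s=1$ if not. Since $\rk(F)=|I|+1$, modularity gives
\[
 \rk(J+x) \ = \ \rk(F_1\cup F_2) \ = \ |J|+\epsilon_1+\epsilon_2-1.
\]

Suppose first that $\epsilon_1=\epsilon_2=0$. Then $J$ contains a unique circuit. Expand $v_x$ once in terms of $I\cup B_1$ and once in terms of $I\cup B_2$. The difference of the two expansions is a dependence on $J$. Its coefficients on $B_1$ have absolute value $0$ or $1$, and they are not all zero because $x\notin\cl(I)$. Up to a scalar on the right, this is the dependence of the circuit, which has coefficients in $\Gamma$. So there is $u\in S^3$ such that the coefficients of $v_xu$ on $B_1$ lie in $\Gamma\cup\{0\}$. Thus $v_xu\in\cL+\gen I$, and $F\in\cF$.

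Otherwise, we can assume that $\epsilon_2=1$. Then $J$ is independent, and we extend it to a basis $B$ of $M\setminus x$. Write $v_x=\sum_{b\in B}v_ba_b$, where $|a_b|\in\{0,1\}$. Let $u_s$ satisfy \eqref{eq:good} for $F_s$. This means that
\[
 a_bu_s\in\Lambda\qquad\text{for all } b\in B-(I\cup B_s).
\]
If $\epsilon_1=0$, then $a_b=0$ for $b\in B_2$. If $\epsilon_1=1$, then $J+x$ is independent, so $a_c\neq0$ for some $c\in B-J$. By \ref{Q1}, both $a_cu_1$ and $a_cu_2$ lie in $\Gamma$. Hence $u_2\in u_1\Gamma$, and so $a_bu_2\in\Lambda$ for $b\in B_2$. In either case, $a_bu_2\in\Lambda$ for all $b\in B-I$, and $F\in\cF$.

(2) Let $v'$ be a unimodular representation of $M$ with an equivalent restriction. Since $x$ is not a coloop, we can assume that $v$ and $v'$ span the same space and that $v'_e=v_e$ for $e\neq x$. Let $\cF$ be the set of flats containing $x$ that have the same span with respect to $v$ and $v'$. This set is closed upwards and contains every flat $F$ with $x\in\cl(F-x)$. It is a modular cut, since $\gen{F_1\cap F_2}=\gen{F_1}\cap\gen{F_2}$ for a modular pair in any representation. By Lemma~\ref{lem:cut}, we have $v'_x=v_xu$ for some $u\in\HH$. Comparing a nonzero coordinate with respect to a basis of $M\setminus x$ gives $|u|=1$.
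\end{proof}

As a first application, we describe the extensions of $U^3_6$ and of $\Phi_4$.

\begin{lemma}\label{lem:extU36}
Let $M$ be a simple quaternionic unimodular matroid of rank $3$ with $M\setminus e\simeq U^3_6$. Then $e$ lies on exactly three long lines, and these partition $E-e$ into pairs.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:U36}, there is a unimodular representation of $M$ whose restriction to $M\setminus e$ is a $2T$-representation. We claim that $M$ is $2T$-representable. If $e$ lies on two long lines, then this follows from Proposition~\ref{prop:fixed}. If not, then $M\setminus f\simeq U^3_6$ for some $f\neq e$. By Proposition~\ref{prop:U36}, applied to $M\setminus f$, we can rescale $v_e$ so that its coordinates with respect to a basis in $E-\{e,f\}$ lie in $2T$. The claim then follows from Lemma~\ref{lem:basic}(1).

By Lemma~\ref{lem:basic}(2), $M$ is representable over $\F_4$, so it has no $U^2_6$-minor. For every $f\neq e$, we have $M/f\setminus e\simeq U^2_5$, and so $e$ is parallel to another element in $M/f$. Thus every $f\neq e$ lies on a long line through $e$. Each such line contains exactly two elements of $E-e$.
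\end{proof}

\begin{lemma}\label{lem:extPhi}
Let $M$ be a simple quaternionic unimodular matroid of rank $4$ with $M\setminus e\simeq\Phi_4$. Then $e$ is fixed in $M$.
\end{lemma}

\begin{proof}
Let $\{a,a'\}$ be a leg. Then $M/a\setminus a'$ is a rank $3$ extension of $U^3_6$ by the non-loop $e$. By Lemma~\ref{lem:extU36}, $e$ is parallel to another element or lies on three long lines. So $e$ is fixed in $M/a\setminus a'$.

Suppose that $e'$ is a clone of $e$ in an extension $M'$ of $M$ and that $\{e,e'\}$ is independent. Then $\{e,e'\}$ is dependent in $M'/a\setminus a'$, so $a\in\cl_{M'}(\{e,e'\})$. This holds for all eight elements $a$ of $\Phi_4$, which is impossible.
\end{proof}

\section{The totally free quaternionic unimodular matroids}\label{sec:totallyfree}

\begin{thm}\label{thm:totallyfree}
Every totally free quaternionic unimodular matroid is isomorphic to one of $U^2_4$, $U^2_5$, $U^3_5$, $U^2_6$, $U^3_6$, $U^4_6$, $P_6$ and $\Phi_4$.
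\end{thm}

\begin{proof}
Let $M$ be a counterexample whose number $n$ of elements is minimal. The list is closed under duality, so we are free to replace $M$ by $M^\ast$.

\medskip\noindent\emph{The case $n\leq6$.}
The only $3$-connected matroids with four to six elements that are missing from the list are $M(K_4)$, the whirl $W^3$ and $Q_6$; cf.\ \cite{Oxley}. Each has an element $x$ on two long lines, and $\co(M\setminus x)$ is $U^1_3$, $U^2_4$ and $U^3_5$, respectively. So none of them is totally free.

\medskip\noindent\emph{The case $n=7$.}
By Proposition~\ref{prop:U2n} and duality, we can assume that $M$ has rank $3$. We first find an element $w$ that lies on no long line. Since $n$ is odd, Theorem~\ref{thm:GOVW} yields an element $e$ for which $M/e$ or $M\setminus e$ is totally free. In the former case $M/e\simeq U^2_6$, and we take $w=e$. In the latter case $e$ is not fixed, so it lies on at most one long line. By Lemma~\ref{lem:extU36}, $M\setminus e$ is not $U^3_6$, so it is $P_6$. A long line through $e$ contains at most two of the three elements outside the triangle of $P_6$, and we take for $w$ one that it misses.

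Next we show that the long lines of $M$ are disjoint. Suppose that $x$ lies on two of them, so that $x$ is fixed. The matroid $M\setminus x$ is simple and connected of rank $3$. If it has a $2$-separation, then both sides have rank $2$. The side containing $w$ then has two elements, which are in series, and $\co(M\setminus x)\simeq M\setminus x/w\simeq U^2_5$. So $\co(M\setminus x)$ is $3$-connected whether or not there is a $2$-separation, a contradiction.

The long lines avoid $w$, and each has at most four elements because $M$ is $3$-connected. Therefore $M$ has no long line, one $3$-point line, one $4$-point line, or two $3$-point lines. In the first two cases, $M$ is an extension of $U^3_6$ that contradicts Lemma~\ref{lem:extU36}. The last two cases contradict Corollary~\ref{cor:seven}.

\medskip\noindent\emph{The case $n\geq8$.}
Suppose that $M\setminus e$ is totally free. By minimality, it is $\Phi_4$. Then $e$ is fixed by Lemma~\ref{lem:extPhi}, so $M$ is not totally free. Dually, no $M/e$ is totally free. By Theorem~\ref{thm:GOVW}, the ground set is partitioned into pairs of clones, and $M\setminus e/e'$ is in the list for each pair $\{e,e'\}$. Thus $n=8$ or $n=10$.

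Let $n=8$. The minor $M\setminus e/e'$ consists of three pairs of clones. It is not $P_6$, whose unique triangle would have to be a union of pairs. So it is $U^2_6$, $U^3_6$ or $U^4_6$, and by duality we can assume that $M$ has rank $3$ or $4$. The matroid $M/e'$ is simple: if $e$ were parallel to an element $f$, then it would also be parallel to the clone of $f$. If $M$ has rank $3$, then $M/e'\simeq U^2_7$, contrary to Proposition~\ref{prop:U2n}.

So $M$ has rank $4$. By Lemma~\ref{lem:extU36}, the long lines of $M/e'$ pass through $e$ and define a perfect matching on the other six elements. This matching is invariant under the transposition of each pair of clones, so it consists of these pairs. Hence the dependent $4$-sets of $M$ that contain $e'$ are precisely the unions of $\{e,e'\}$ with another pair. As $e'$ is arbitrary, $M\simeq\Phi_4$, a contradiction.

Let $n=10$. Then $M$ has rank $5$, and $M\setminus e/e'\simeq\Phi_4$ for every pair $\{e,e'\}$, with the other four pairs as legs. In particular, every transversal of the pairs is a basis of $M$. Let $X$ be a union of two pairs. Then $X$ is a circuit of $M/e'$ for every $e'\notin X$. If $X$ were independent in $M$, then it would span all these elements $e'$, although $M$ has rank $5$. So $X$ is a circuit of $M$. This contradicts Proposition~\ref{prop:spike}.
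\end{proof}

\section{The structure theorem}\label{sec:structure}

\subsection{The $3$-connected case}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We use induction on the number of elements, and we can assume that $M$ is quaternionic unimodular. Note that $\Gamma_{M^\ast}=\Gamma_M$ and that $\Gamma_N\subset\Gamma_M$ for every minor $N$ of $M$.

If $M$ has at most three elements, then a standard matrix has at most one row or at most one column, and all its nonzero entries can be rescaled to $1$. If $M$ is totally free, then both claims follow from Theorem~\ref{thm:totallyfree} and Propositions~\ref{prop:U2n}, \ref{prop:U36}, \ref{prop:P6} and~\ref{prop:spike}. Here we use that $U^3_6$ and $\Phi_4$ have $U^2_5$-minors.

Otherwise, after dualizing if necessary, there is a fixed element $x$ such that $N=\co(M\setminus x)$ is $3$-connected. By induction, $N$ has at most six classes of unimodular representations, and each contains a $\Gamma_M$-representation. The connected matroid $M\setminus x$ arises from $N$ by series extensions, and an element that is in series with another one is cofixed. So the dual of Proposition~\ref{prop:fixed}, applied repeatedly, carries both statements from $N$ to $M\setminus x$. Proposition~\ref{prop:fixed} itself carries them from $M\setminus x$ to $M$.
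\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
If $M$ is $\Gamma$-representable, then so are its minors. Hence $\Gamma$ contains a conjugate of $\Gamma_M$ by Propositions~\ref{prop:U2n} and~\ref{prop:P6}.

For the converse, it suffices to show that $M$ is $\Gamma_M$-representable, since representations can be conjugated. If $M$ is $3$-connected, then Theorem~\ref{thmC} applies. Otherwise $M$ is a direct sum or a $2$-sum of matroids $M_1$ and $M_2$ that are isomorphic to proper minors of $M$. By induction, both are $\Gamma_M$-representable.

For a direct sum, we take the direct sum of two such representations. For a $2$-sum with basepoint $p$, we identify in addition the two vectors that represent $p$, and then delete $p$. A circuit of $M$ is either a circuit of $M_1$ or $M_2$, or of the form $(C'\cup C'')-p$ for circuits $C'$ of $M_1$ and $C''$ of $M_2$ through $p$. In the latter case, its dependence is the difference of the dependences of $C'$ and $C''$, normalized to have coefficient $1$ at $p$. So all circuits have dependences with coefficients in $\Gamma_M$.

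This proves Theorem~\ref{thmB}. Theorem~\ref{thmA} follows, since $\Gamma_M\subset2I$ and the cross ratios of a $2I$-representation are fundamental elements of $2I$.
\end{proof}

\subsection{Reduction modulo $\sqrt5$}
The homomorphism $\pi$ from \ref{Q3} extends the group isomorphism to a multiplicative bijection $2I\cup\{0\}\to\SL_2(\F_5)\cup\{0\}$. This bijection also respects subtraction, whenever it is defined on either side.

\begin{lemma}\label{lem:lift}
Let $g,h\in2I\cup\{0\}$. If $\pi(g)-\pi(h)\in\SL_2(\F_5)\cup\{0\}$, then $g-h\in2I\cup\{0\}$.
\end{lemma}

\begin{proof}
We can assume that $g$ and $h$ are nonzero and distinct. Let $z=h^{-1}g$. Both $\pi(z)$ and $\pi(z)-1$ have determinant $1$, so $\pi(z)$ has trace $1$. Thus $\pi(z)^2-\pi(z)+1=0$, and $\pi(z)$ has order $6$. Then $z$ has order $6$ as well, and $g-h=h(z-1)=hz^2$ by \eqref{eq:fund}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
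Let $M$ be quaternionic unimodular, and choose a $2I$-representation $v$ by Theorem~\ref{thmA}. Let $V_e$ be the image under $\pi$ of the coordinate vector of $v_e$ with respect to a fixed basis. Then $V_e=\sum_{b\in B}V_b\,\pi(A^B_{be})$ for every basis $B$ and every $e\notin B$. The determinant of $(V_e)_{e\in B}$ is $1$ for the fixed basis. It does not depend on the order of the blocks, and an exchange multiplies it by $\det\pi(A^B_{bf})=1$. So it is $1$ for all bases. Given $X\subset E$, choose a basis $B$ such that $B\cap X$ spans $X$. The above expansion shows that $(V_e)_{e\in X}$ has rank $2|B\cap X|=2\rk(X)$.

Conversely, suppose that matrices $V_e$ as in the theorem are given. For each basis $B$ and $e\notin B$, write $V_e=\sum_{b\in B}V_bD^B_{be}$ with $2\times2$-matrices $D^B_{be}$. The block matrix of $B-b+e$ has rank $2r-2+\rk D^B_{be}$ and determinant $\det D^B_{be}$. Thus $D^B_{be}\in\SL_2(\F_5)$ if $B-b+e$ is a basis, and $D^B_{be}=0$ if not.

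Let $A^B$ be the unique matrix over $2I\cup\{0\}$ with $\pi(A^B)=D^B$. The matrices $D^B$ are related by the pivot formulas \eqref{eq:pivot}. By Lemma~\ref{lem:lift}, so are the matrices $A^B$. Hence they are the standard matrices of a $2I$-representation of $M$.
\end{proof}

\section{A final example}\label{sec:final}

We now prove Theorem~\ref{thmE}. The polynomial $T^2-T+1$ has the three roots $\zeta_1,\zeta_2,\zeta_3$ in $\HH$, but at most two in a field. We start with a $6$-point line and force this equation on three of its cross ratios, by means of three generalized parallel connections in the sense of Brylawski \cite{Brylawski}. We verify all properties directly.

\subsection{The construction}
In $W=\HH^2$, consider the six vectors $\ell_\infty=(0,1)$ and $\ell_c=(1,c)$ for $c\in\{0,1,\zeta_1,\zeta_2,\zeta_3\}$. For each $z\in\{\zeta_1,\zeta_2,\zeta_3\}$, define the following vectors of $W$, where we suppress $z$ in the notation:
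\[
 t=(0,1),\qquad f_1=(1,0),\qquad f_2=(z-1,-1),\qquad f_3=(0,z-1).
\]
Put $t_S=t+\sum_{s\in S}f_s$ for $S\subset\{1,2,3\}$. Using $z^2=z-1$, we find
\begin{equation}\label{eq:table}
\begin{aligned}
 f_1&=\ell_0, & f_2&=\ell_zz^2, & f_3&=\ell_\infty z^2, \\
 t_\varnothing&=\ell_\infty, & t_1&=\ell_1, & t_2&=\ell_0z^2, & t_3&=\ell_\infty z,\\
 t_{12}&=\ell_0z, \quad & t_{13}&=\ell_z, \quad & t_{23}&=\ell_1z^2, \quad & t_{123}&=\ell_zz.
\end{aligned}
\end{equation}

For each $z$, we adjoin two new basis vectors $y_1$ and $y_2$ to $W$ and put
\[
 y_3=t-y_1-y_2\qquad\text{and}\qquad y_s'=y_s+f_s\quad\text{for } s=1,2,3.
\]
We call these six vectors the \emph{block} of $z$ and the sets $\{y_s,y_s'\}$ its \emph{pairs}. The sum of a transversal of the three pairs is one of the vectors $t_S$. The six vectors $\ell_c$ and the three blocks form a family of $24$ vectors that spans an $8$-dimensional space $V$. Let $M$ be its matroid. It is simple.

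\subsection{The properties of $M$}

\begin{proof}[Proof of Theorem~\ref{thmE}]
We first show that the representation is unimodular. Normalize volumes so that the basis formed by $\ell_0$, $\ell_\infty$ and the vectors $y_1,y_2$ of the three blocks has volume $1$. The space $V/W$ is the direct sum of three $2$-dimensional spaces, one for each block. In each of them, the pairs of the block have the images $(1,0)$, $(0,1)$ and $(-1,-1)$.

Let $B$ be a basis. From each block, $B$ contains two vectors in different pairs, and we choose two such vectors. Two vectors of $B$ remain. By adding or subtracting chosen vectors, we can turn each of them into a vector $\ell_c$, $\pm f_s$ or $t_S$ without changing the volume. By \eqref{eq:table}, the results are unit multiples of two distinct vectors $\ell_c$ and $\ell_{c'}$. The resulting matrix is block triangular, and the chosen vectors contribute factors $1$. So the volume of $B$ is $1$ if $\infty\in\{c,c'\}$, and it is $|c-c'|^4=1$ otherwise. By Lemma~\ref{lem:basic}(3), $M$ is quaternionic unimodular.

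Next we show that $M$ is $3$-connected. Let $(X,Y)$ be a partition of the ground set with $\dim(\gen X\cap\gen Y)\leq1$. We can assume that $X$ contains two of the vectors $\ell_c$, so that $W\subset\gen X$. If $Y$ contained two pairs of one block, then $\gen Y$ would contain two of the $f_s$ and hence $W$. So $X$ meets two pairs of every block, and $\gen X=V$. Thus $\gen Y=\gen X\cap\gen Y$. Since $M$ is simple, we get $|Y|=\dim(\gen X\cap\gen Y)$, so $(X,Y)$ is neither a $1$-separation nor a $2$-separation.

Finally, suppose that $M$ is represented over a field $K$. We use the same symbols for the representing vectors over $K$. The six vectors $\ell_c$ span a $2$-dimensional space $W_K$. After choosing coordinates and scaling, we have
\[
 \ell_0=(1,0),\qquad \ell_\infty=(0,1),\qquad \ell_1=(1,1),\qquad \ell_z=(1,\xi_z),
\]
with three distinct elements $\xi_z\in K$.

Fix $z$ and write $\xi=\xi_z$. Modulo $W_K$, the pairs of the block are three distinct parallel classes that span a space of dimension $2$. So we can scale the block in such a way that $f_s=y_s'-y_s$ and $t=y_1+y_2+y_3$ lie in $W_K$. The span of a pair then meets $W_K$ in $Kf_s$, and the span of a transversal meets $W_K$ in $Kt_S$. The matroid $M$ records which $\ell_c$ lies in each of these spans. Hence $f_s$ and $t_S$ are nonzero multiples of the same vectors $\ell_c$ as in \eqref{eq:table}.

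After scaling the whole block, we have
\[
 t=(0,1),\qquad f_1=(\alpha,0),\qquad f_2=(\beta,\beta\xi),\qquad f_3=(0,\gamma)
\]
for some $\alpha,\beta,\gamma\in K$. The conditions on $t_1$, $t_{13}$, $t_2$ and $t_{23}$ yield successively
\[
 \alpha=1,\qquad \gamma=\xi-1,\qquad \beta\xi=-1,\qquad \beta=\xi-1.
\]
Therefore $\xi^2-\xi+1=0$. So the polynomial $T^2-T+1$ has three distinct roots in $K$, which is impossible.
\end{proof}

\subsection{Some open problems}\label{sec:problems}
The first problem is due to Pendavingh and van Zwam \cite{PvZ13}. Theorem~\ref{thmD} turns it into a question about matrices over a finite field.

\begin{problem}
What are the excluded minors for the class of quaternionic unimodular matroids? Are there finitely many?
\end{problem}

By Theorem~\ref{thmB} and Lemma~\ref{lem:basic}(2), a quaternionic unimodular matroid that is not representable over any field has a minor $U^2_6$, $U^4_6$ or $P_6$. We do not claim that our example is the smallest one.

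\begin{problem}
What is the least number of elements of a quaternionic unimodular matroid that is not representable over any field?
\end{problem}

\end{document}
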